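\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Kernel and image of trigonometric chaos]{The exact kernel and image of trigonometric multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random series $\alpha\sum |k|^{-d/2}\cos(k\cdot t+\omega_k)$ on the torus $\T^d$ generates a chaotic operator $Q_\alpha$. Fan and Meyer found the critical dimension below which $Q_\alpha$ kills a measure, and asked for the exact kernel and image of the projection $\E Q_\alpha$. We solve this problem. For every measure $\sigma$, the measure $\E Q_\alpha\sigma$ is the restriction of $\sigma$ to the points where the masses of small balls pass a test of Kolmogorov--Erd\H{o}s type. The test cannot be replaced by a capacity. It extends to all monotone coefficients, and further under a regularity condition whose exponent is optimal. It also holds for log-correlated gaussian chaos.
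\end{abstract}

\maketitle

{\small \textbf{Keywords--} Multiplicative chaos, Random Fourier series, Upper functions, Capacity}

{\small \textbf{MSC(2020)--} 60G57, 60F15, 42A61, 28A78}

\section{Introduction}

A random trigonometric series on $\T^d=(\mathbb{R}/2\pi\Z)^d$ may be written as
\begin{equation}\label{eq:series}
 \sum_{j=1}^\infty \alpha_jY_j\cos(k_j\cdot t+\omega_j),
\end{equation}
where $k_1,k_2,\dots$ lists one vector from each pair $\pm k\in\Z^d\setminus\{0\}$, in order of non-decreasing euclidean length. Thus $|k_j|^d\asymp j$, and $k_j=j$ on the circle. We work throughout under the hypotheses of Fan and Meyer \cite{FM}:
\begin{itemize}
\item[(H1)] the $Y_j$ are real, $\E Y_j^2=1$, and $\E Y_j^{2m}\le K^mm!$ for some $K$ and all $j,m$;
\item[(H2)] the $\omega_j$ are uniform on $\T$, and all the $Y_j,\omega_j$ are independent;
\item[(H3)] the $\alpha_j$ are real, $\sum\alpha_j^2=\infty$ and $\sum\alpha_j^4<\infty$.
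\end{itemize}
The series is exponentiated by means of the weights
\begin{equation}\label{eq:weights}
 P_j(t)=\frac{e^{\alpha_jY_j\cos(k_j\cdot t+\omega_j)}}{\E e^{\alpha_jY_j\cos\omega_j}},
 \qquad Q_j(t)=P_1(t)\cdots P_j(t).
\end{equation}
For each measure $\sigma$ on $\T^d$, the measures $Q_j(t)\,d\sigma(t)$ almost surely have a weak limit $Q\sigma$. The map $\sigma\mapsto\E Q\sigma$ is a projection. The measures in its kernel are called $Q$-singular, and those in its image are called $Q$-regular.

The standard operator $Q_\alpha$ ($\alpha\neq0$) corresponds to $\alpha_j=\alpha|k_j|^{-d/2}$. Put
$$
 D=\frac{\tau(d)\alpha^2}{4},\qquad \tau(d)=\frac{\pi^{d/2}}{\Gamma(d/2)}.
$$
Let $\mathcal R_\beta$ be the class of countable sums of measures of finite $\beta$-energy, and $\mathcal S_\beta$ the class of measures carried by a set of zero $\beta$-capacity. The main theorem of Fan and Meyer \cite[Theorem 1.3]{FM} reads
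$$
 \bigcup_{\beta<D}\mathcal S_\beta\subset{\rm Ker}\,\E Q_\alpha\subset\bigcap_{\beta>D}\mathcal S_\beta,
 \qquad
 \bigcup_{\beta>D}\mathcal R_\beta\subset{\rm Im}\,\E Q_\alpha\subset\bigcap_{\beta<D}\mathcal R_\beta .
$$
It leaves the measures of dimension $D$ undecided, and they pose the problem of determining the kernel and the image completely.

To state the solution, we attach to a real sequence $f=(f_n)_{n\ge1}$ the series
\begin{equation}\label{eq:J}
 J(f)=\sum_{n=1}^\infty\frac{\psi_n}{n}\,e^{-\psi_n^2/2},
 \qquad
 \psi_n=\max\Big\{1,\ \frac1{\sqrt n}\inf_{m\ge n}f_m\Big\}.
\end{equation}

\begin{thm}\label{thm:main1}
Let $d\ge1$ and $\alpha\ne0$. For a measure $\sigma$ on $\T^d$ and a point $t$ in its support, put
$$
 f^\sigma_n(t)=\frac1{\sqrt{2D}}\log\frac{e^{-nD}}{\sigma(B(t,e^{-n}))}.
$$
Then $\E Q_\alpha\sigma$ is the restriction of $\sigma$ to $\{t:J(f^\sigma(t))<\infty\}$. In particular,
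\begin{align*}
 \sigma\in{\rm Im}\,\E Q_\alpha&\iff J(f^\sigma(t))<\infty\quad\sigma\text{-a.e.},\\
 \sigma\in{\rm Ker}\,\E Q_\alpha&\iff J(f^\sigma(t))=\infty\quad\sigma\text{-a.e.}
\end{align*}
\end{thm}

For measures whose masses decay regularly, the transition therefore takes place near the gauge
$$
 r^D\exp\Big(-2\sqrt{D\log\tfrac1r\,\log\log\log\tfrac1r}\Big)
$$
(cf. \S\ref{ss:critical}). The same test decides the degeneracy of gaussian chaos with covariance $2D\log\frac1{|s-t|}+O(1)$ (cf. Theorem \ref{thm:gauss}).

Theorem \ref{thm:main1} is a case of a result on general coefficients. Let
$$
 V_j=\frac12\sum_{l\le j}\alpha_l^2,\qquad
 V_j^*=\frac12\sum_{l\le j}\ \max_{l\le m\le j}\alpha_m^2 .
$$
Fix any $c>0$, any indices $1\le j_1\le j_2\le\cdots$ and any radii $r_n$ such that
\begin{equation}\label{eq:scales}
 V_{j_n}=cn+O(1),\qquad r_n\asymp|k_{j_n}|^{-1}.
\end{equation}
Such a choice exists by (H3). For $t$ in the support of $\sigma$, put
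\begin{equation}\label{eq:f}
 f_n^\sigma(t)=\frac1{\sqrt c}\log\frac{e^{-cn/2}}{\sigma(B(t,r_n))}.
\end{equation}

\begin{thm}\label{thm:main2}
Suppose that, for some $0<\theta<\frac12$,
\begin{equation}\label{eq:reg}
 \log V_j^*=O(V_j^\theta)\qquad(j\to\infty).
\end{equation}
Then, for every measure $\sigma$, the measure $\E Q\sigma$ is the restriction of $\sigma$ to $\{t:J(f^\sigma(t))<\infty\}$.
\end{thm}

If $|\alpha_j|$ is non-increasing, then $V_j^*=V_j$ and (\ref{eq:reg}) is automatic. Much rougher coefficients are allowed. For instance, take $d=1$, $\alpha_j^2=\alpha^2j^{-1}\log j$ for $j$ prime, and $\alpha_j=0$ otherwise. Then $V_j=\frac{\alpha^2}2\log j+O(1)$ and $V_j^*=O(\log^2j)$, so this chaos has exactly the kernel and the image of $\E Q_\alpha$.

Our last theorem concerns the form of the test and its range of validity (cf. Propositions \ref{prop:cap}, \ref{prop:example} and \ref{prop:univ}).

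\begin{thm}\label{thm:main3}
\ \\
\indent{\rm(1)} Let $D<d$. There is no positive non-increasing kernel $\Phi(|s-t|)$ such that ${\rm Im}\,\E Q_\alpha$ consists of the countable sums of measures of finite $\Phi$-energy, or such that ${\rm Ker}\,\E Q_\alpha$ consists of the measures carried by sets of zero $\Phi$-capacity.\\
\indent{\rm(2)} Theorem \ref{thm:main2} is false for $\theta=\frac12$, even for Lebesgue measure on $\T$.\\
\indent{\rm(3)} Whether or not (\ref{eq:reg}) holds, $\E Q$ does not depend on the laws of the $Y_j$.
\end{thm}

Without (\ref{eq:reg}) we do not obtain a full description. In that generality the test remains necessary for regularity (cf. Proposition \ref{prop:degen}), and part (3) reduces the problem to the gaussian case.
\medskip

The general theory of chaotic operators is due to Kahane \cite{K87a}, who also found the critical dimension for gaussian chaos \cite{K85}. Exact kernels and images are known for Dvoretzky covering \cite{K87b} and for percolation on trees \cite{Fan90}; in both cases the answer is a capacity. For non-gaussian Fourier series acting on Lebesgue measure, Junnila \cite{Jun} proved full action in the subcritical range. Kim and Kriechbaum \cite{KK}, and then Basu Roy Chowdhury and Ganguly \cite{BG}, coupled such measures with equivalent gaussian chaotic measures. Lacoin \cite{Lac} constructed the renormalized critical gaussian chaos over singular measures, under a nearly optimal condition involving the Dvoretzky--Erd\H{o}s test. That object differs from $Q\sigma$, which vanishes in his setting.

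The closest work to ours is that of Barral and Jin \cite{BJ} on cascades. They use the size-biasing method of Waymire and Williams \cite{WW} and Lyons \cite{Ly}, as we do. They show that a measure is singular if the weighted masses of the cylinders around a marked point are unbounded, and regular if these masses are summable. They ask when the gap between the two conditions can be closed \cite[Theorem 2.1 and Remark 2.2]{BJ}. In our setting the Cameron--Martin theorem closes it: boundedness forces decay faster than $\exp(-n^\gamma)$ for every $\gamma<\frac12$. This margin also pays for the absence of a tree structure, which we handle with the large sieve. We know of no earlier necessary and sufficient condition valid for all measures, even for log-correlated gaussian chaos.
\medskip

Section \ref{sec:general} collects what we need from the general theory. Section \ref{sec:upper} relates $J$ to Brownian motion, and Section \ref{sec:chaos} relates Brownian motion to the chaos. Full action is treated in Section \ref{sec:full} and degeneracy in Section \ref{sec:degen}. The kernel and the image are determined in Section \ref{sec:image}. Section \ref{sec:arb} deals with arbitrary coefficients.
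\medskip

{\bf Notation.} Measures are finite, positive and Borel, and $\sigma1_G$ is the restriction of $\sigma$ to $G$. On $\T^d$, $|t|$ is the distance from $t$ to $0$ and $B(t,r)$ is a closed ball. Both $u\ll v$ and $u=O(v)$ mean $|u|\le Cv$, and $u\asymp v$ means $u\ll v\ll u$. In almost sure asymptotic statements, $C$ may be random. The letter $W$ denotes a standard Brownian motion.

\section{General multiplicative chaos}\label{sec:general}

In this section $T$ is a compact metric space and $(\Omega,\PP)$ is a countable product of probability spaces. The weight $P_j(t)>0$ is jointly measurable, depends only on $t$ and the $j$-th coordinate, and has mean $1$. We put $Q_j=P_1\cdots P_j$ and, for a given measure $\sigma$,
$$
 Z_j=\int_TQ_j(s)\,d\sigma(s).
$$

\subsection{Regular and singular measures}

\begin{thm}[\cite{K87a}]\label{thm:kahane}
The measures $Q_j\sigma$ almost surely converge weakly to a measure $Q\sigma$. There is a Borel set $G$ such that $\E Q(\sigma1_G)=\sigma1_G$ and $\E Q(\sigma1_{G^c})=0$.
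\end{thm}

A measure is regular exactly when $(Z_j)$ is uniformly integrable. Since $\E Q$ is additive and $\E Q\sigma\le\sigma$, both regularity and singularity pass to restrictions.

\begin{lem}\label{lem:same}
Let $Q,Q'$ be two chaotic operators on $T$. If no non-zero measure is regular for one of them and singular for the other, then $\E Q=\E Q'$.
\end{lem}

\begin{proof}
Write $\E Q\sigma=\sigma1_G$ and $\E Q'\sigma=\sigma1_{G'}$. The hypothesis shows that $\sigma$ vanishes on $G\setminus G'$ and on $G'\setminus G$.
\end{proof}

\subsection{Size-biased probabilities}

For $t\in T$, let $\PP_t$ be the product probability obtained by multiplying the $j$-th factor of $\PP$ by $P_j(t)$, for every $j$. We write $\E_t$ for its expectation. On the first $j$ coordinates, $\PP_t$ has density $Q_j(t)$. The following principle is standard (cf. \cite{WW,Ly,BJ}).

\begin{prop}\label{prop:bias}
Let $G$ be a Borel set. Suppose that $\liminf Z_j<\infty$ $\PP_t$-a.s. for $\sigma$-almost every $t\in G$, and that $\limsup Z_j=\infty$ $\PP_t$-a.s. for $\sigma$-almost every $t\notin G$. Then $\E Q\sigma=\sigma1_G$.
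\end{prop}

\begin{proof}
On the first $j$ coordinates, $\PP_\sigma=\int\PP_t\,d\sigma(t)$ has density $Z_j$. Hence $1/Z_j$ is a positive $\PP_\sigma$-martingale, and $Z_j$ converges in $[0,\infty]$ $\PP_\sigma$-a.e. By \cite[Theorem 4.3.5]{Dur}, the absolutely continuous part of $\PP_\sigma$ has density $\lim Z_j$, and it is the restriction of $\PP_\sigma$ to $\{\lim Z_j<\infty\}$. Therefore
$$
 \E Q\sigma(T)=\int\PP_t(\lim Z_j<\infty)\,d\sigma(t)=\sigma(G).
$$
The martingale of $\sigma1_G$ is at most $Z_j$, so the same formula gives $\E Q(\sigma1_G)(T)=\sigma(G)$. Thus $\sigma1_G$ is regular and, by subtraction, $\sigma1_{G^c}$ is singular.
\end{proof}

This description of $\lim Z_j$ as a density, applied to $\varphi\sigma$ with $\varphi\ge0$ continuous, shows that $Q\sigma$ does not depend on the order of the weights. In particular, the spherical and cubic summations of \cite{FM} both give our operator $Q$.

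\section{Upper sequences of Brownian motion}\label{sec:upper}

We call a real sequence $f$ \emph{upper} if $\sup_n(W(n)-f_n)<\infty$ almost surely. If $f$ is not upper, the supremum is almost surely infinite, by Kolmogorov's zero-one law.

\subsection{Stability}

\begin{lem}\label{lem:CM}
Let $0<\gamma<\frac12$. If $f$ is upper and $f'_n-f_n=O(n^\gamma)$, then $f'$ is upper.
\end{lem}

\begin{proof}
Choose $A$ such that $f'_n\ge f_n-h_n$ with $h_n=An^\gamma$. We have $\sum(h_n-h_{n-1})^2<\infty$. By the Cameron--Martin theorem, the sequences $(W(n)+h_n)$ and $(W(n))$ have equivalent laws. So $\sup_n(W(n)+h_n-f_n)<\infty$ almost surely.
\end{proof}

\subsection{The test}

The next proposition is a form of the test of Kolmogorov, Erd\H{o}s \cite{Er} and Feller \cite{Fe}. The usual statement assumes that $f_n/\sqrt n$ is monotone. We need it for arbitrary sequences, so we include a proof.

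\begin{prop}\label{prop:test}
A real sequence $f$ is upper if and only if $J(f)<\infty$. In that case $f_n/\sqrt n\to\infty$.
\end{prop}

\begin{proof}
Put $g_n=\inf_{m\ge n}f_m$, $\phi(x)=xe^{-x^2/2}$ and $q(x)=\PP(W(1)\ge x)$. On $[1,\infty)$ the function $\phi$ decreases and $q(x)\asymp x^{-1}e^{-x^2/2}$.

{\em Step I. Suppose $J(f)<\infty$.} Since $g$ is non-decreasing, $\psi_m\le\sqrt2\,\psi_n$ for $n/2\le m\le n$. These indices contribute at least $\frac12\phi(\sqrt2\,\psi_n)$ to $J(f)$. Hence $\psi_n\to\infty$, and $f_n\ge g_n=\psi_n\sqrt n$ for large $n$.

The hitting time $T_x$ of a level $x>0$ by $W$ has density $x(2\pi v^3)^{-1/2}e^{-x^2/2v}$. Let $a$ be large, and suppose that $W(m)\ge g_m$ for some $m\ge a$. Consider the least $n\ge a$ with $T_{g_n}\le n$. If $n>a$, then $T_{g_n}\ge T_{g_{n-1}}>n-1$. Consequently
\begin{align*}
 \PP(\exists m\ge a:W(m)\ge g_m)
 &\le\PP(T_{g_a}\le a)+\sum_{n>a}\PP(n-1<T_{g_n}\le n)\\
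 &\ll q(\psi_a)+\sum_{n>a}\frac{\phi(\psi_n)}n .
\end{align*}
This tends to $0$ as $a\to\infty$, so $f$ is upper.

{\em Step II. Two gaussian estimates.} Let $X,Y$ be jointly gaussian standard variables with correlation $\rho\in[0,1]$, and let $1\le x\le y$. We claim that
\begin{align}
 \PP(X\ge x,Y\ge y)&\le2q(x)q(y)e^{6\rho xy},\label{eq:pair1}\\
 \PP(X\ge x,Y\ge y)&\ll q(x)\exp\Big(-\frac{(y-x)^2}8-\frac{(1-\rho)y^2}{16}\Big).\label{eq:pair2}
\end{align}
The function $q$ is log-concave and $-q'(x)/q(x)\le x+1/x\le2x$. So $q(x-b)\le e^{2xb}q(x)$ for $b\ge0$, and likewise at $y$. Given $Y=z\ge0$, the probability of $X\ge x$ is at most $2q(x-\rho z)\le2q(x)e^{2\rho xz}$. Integrating over $z\ge y$, we get the bound
$$
 2q(x)e^{2\rho^2x^2}q(y-2\rho x)\le2q(x)q(y)e^{2\rho^2x^2+4\rho xy},
$$
which gives (\ref{eq:pair1}). For (\ref{eq:pair2}), put $z=(x+y)/2$. The probability is at most $\PP(X+Y\ge2z)\ll x^{-1}e^{-z^2/(1+\rho)}$, and
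$$
 \frac{z^2}{1+\rho}=\frac{z^2}2+\frac{(1-\rho)z^2}{2(1+\rho)}\ge\frac{x^2}2+\frac{(y-x)^2}8+\frac{(1-\rho)y^2}{16}.
$$

{\em Step III. Suppose $J(f)=\infty$.} Put $A_n=\{W(n)\ge\psi_n\sqrt n\}$ and
$$
 L=\sum_{a\le n\le b,\ \psi_n^2\le n}\frac{\psi_n^2}n\,1_{A_n}.
$$
The indices with $\psi_n^2>n$ contribute a finite amount to $J(f)$. So $\E L\to\infty$ as $b\to\infty$, for each $a$. We show that, with an absolute constant,
\begin{equation}\label{eq:second}
 \E L^2\ll(\E L)^2+\E L .
\end{equation}
By symmetry it suffices to consider the pairs $(m,n)$ with $x=\psi_m\le y=\psi_n$. The correlation of $W(m)$ and $W(n)$ is $\rho=\sqrt{\min(m,n)/\max(m,n)}$. By (\ref{eq:pair1}), the pairs with $\rho xy\le1$ contribute $O((\E L)^2)$. By (\ref{eq:pair2}), it remains to bound
$$
 \sum_{n:\ y\ge x,\ \rho xy>1}\frac{y^2}n\exp\Big(-\frac{(y-x)^2}8-\frac{(1-\rho)y^2}{16}\Big)
$$
uniformly in $m$, when $x^2\le m$. If $m/4\le n\le4m$, then $1-\rho\ge|n-m|/8m$. Since $y^2e^{-(y-x)^2/8}\ll x^2$, these terms have sum
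$$
 \ll\frac{x^2}m\sum_n\exp\Big(-\frac{x^2|n-m|}{128\,m}\Big)\ll1 .
$$
For the other $n$ we have $\rho<\frac12$. The term is then $\ll1/(ny^2)\le\rho/n$, and $\sum_n\rho/n\le4$. This proves (\ref{eq:second}). By the Cauchy--Schwarz inequality, $\PP(\bigcup_{n\ge a}A_n)\ge c_0>0$ for all $a$.

For each $n$ choose $m(n)\ge n$ with $f_{m(n)}\le\psi_n\sqrt n+1$. The event $W(m(n))\ge W(n)$ has probability at least $\frac12$ and is independent of the path up to time $n$. Decomposing according to the first $n\ge a$ for which $A_n$ occurs, we obtain
$$
 \PP(\exists m\ge a:W(m)\ge f_m-1)\ge c_0/2 .
$$
So, with positive probability, $W(m)\ge f_m-1$ infinitely often. Then $(f_n-n^{1/4})$ is not upper. By Lemma \ref{lem:CM}, neither is $f$.
\end{proof}

\section{Trigonometric chaos on $\T^d$}\label{sec:chaos}

We return to the weights (\ref{eq:weights}), with the notation (\ref{eq:scales}) and (\ref{eq:f}). Condition (\ref{eq:reg}) is not used in this section.

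\subsection{Moments of the weights}

\begin{lem}\label{lem:moments}
Uniformly in $j,s,t$ we have
\begin{equation}\label{eq:PP}
 \E P_j(t)P_j(s)=\exp\Big(\frac{\alpha_j^2}2\cos k_j\cdot(s-t)+O(\alpha_j^4)\Big).
\end{equation}
Under $\PP_t$, the variable $\log P_j(t)$ has mean $\alpha_j^2/4+O(\alpha_j^4)$, variance $\alpha_j^2/2+O(\alpha_j^4)$ and fourth moment $O(\alpha_j^4)$.
\end{lem}

\begin{proof}
Let $\kappa_j(x)=\log\E e^{xY_j\cos\omega_j}$. This function is even and non-negative, and $\kappa_j''(0)=\frac12$. By (H1), $\sup_j\E e^{A|Y_j|}<\infty$ for every $A$. So the fourth derivative of $\kappa_j$ is bounded on bounded intervals, uniformly in $j$. On such intervals,
\begin{equation}\label{eq:kappa}
 \kappa_j(x)=\frac{x^2}4+O(x^4),\quad\kappa_j'(x)=\frac x2+O(|x|^3),\quad\kappa_j''(x)=\frac12+O(x^2).
\end{equation}
With $y=k_j\cdot(s-t)$, the logarithm of the left side of (\ref{eq:PP}) is $\kappa_j(2\alpha_j\cos\frac y2)-2\kappa_j(\alpha_j)$. This gives (\ref{eq:PP}), as in \cite{FM}. The mean and the variance under $\PP_t$ are $\alpha_j\kappa_j'(\alpha_j)-\kappa_j(\alpha_j)$ and $\alpha_j^2\kappa_j''(\alpha_j)$. For the fourth moment, use $|\log P_j(t)|\ll|\alpha_j|(1+|Y_j|)$ and $P_j(t)\le e^{|\alpha_jY_j|}$.
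\end{proof}

\subsection{The martingale at the marked point}

By the reflection principle and the Borel--Cantelli lemma, almost surely, for every $A$,
\begin{equation}\label{eq:osc}
 \sup_{|h|\le A}|W(v+h)-W(v)|=O(\log v)\qquad(v\to\infty).
\end{equation}

\begin{lem}\label{lem:embed}
The sequence $(Q_j(t))_j$, with its law under $\PP_t$, can be realized together with a Brownian motion $W$ so that almost surely
$$
 \log Q_j(t)=\tfrac12V_j+W(V_j)+O(\log V_j)\qquad(j\to\infty).
$$
\end{lem}

\begin{proof}
Let $\zeta_j=\log P_j(t)-\E_t\log P_j(t)$. Apply Skorokhod's embedding \cite[Theorem 37.6]{Bil} successively, using the strong Markov property. It provides independent times $\tau_j\ge0$ with $\E\tau_j=\E_t\zeta_j^2$ and $\E\tau_j^2\le4\E_t\zeta_j^4$, such that $(W(\tau_1+\dots+\tau_j))_j$ has the law of $(\zeta_1+\dots+\zeta_j)_j$. By Lemma \ref{lem:moments} and (H3), $\sum\E\tau_j^2<\infty$. So $\sum(\tau_j-\E\tau_j)$ converges, and $\tau_1+\dots+\tau_j=V_j+O(1)$ almost surely. Also $\E_t\log Q_j(t)=\frac12V_j+O(1)$. We conclude by (\ref{eq:osc}).
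\end{proof}

\begin{prop}\label{prop:dich}
Let $t$ belong to the support of $\sigma$, and let $0<\gamma<\frac12$. Then $\PP_t$-almost surely
\begin{itemize}
\item[(a)] $\sup_ne^{n^\gamma}\sigma(B(t,r_n))\,Q_{j_{n+1}}(t)<\infty$ if $J(f^\sigma(t))<\infty$;
\item[(b)] $\sup_ne^{-n^\gamma}\sigma(B(t,r_n))\,Q_{j_n}(t)=\infty$ if $J(f^\sigma(t))=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Both events depend only on $(Q_j(t))_j$, so we may use Lemma \ref{lem:embed}. The process $\widetilde W(v)=W(cv)/\sqrt c$ is a Brownian motion. By (\ref{eq:scales}) and (\ref{eq:osc}), for $j=j_n$ and for $j=j_{n+1}$,
$$
 \log\big(\sigma(B(t,r_n))Q_j(t)\big)=\sqrt c\,\big(\widetilde W(n)-f^\sigma_n(t)\big)+O(\log n).
$$
Take $\gamma<\gamma'<\frac12$. By Proposition \ref{prop:test} and Lemma \ref{lem:CM}, the sequence $f_n^\sigma(t)-n^{\gamma'}$ is upper in case (a), and $f_n^\sigma(t)+n^{\gamma'}$ is not upper in case (b).
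\end{proof}

\subsection{Masses of translated sets}

The next lemma replaces any doubling assumption on $\sigma$. The covering balls in it may lie anywhere on the torus.

\begin{lem}\label{lem:mass}
Suppose that the Borel set $F_n\subset\T^d$ is covered by $L_n\ge1$ balls of radius $\rho_n$. Then, for $\sigma$-almost every $t$ and all large $n$,
$$
 \sigma(t+F_n)\le n^2L_n\,\sigma(B(t,\rho_n)).
$$
\end{lem}

\begin{proof}
Given $\rho>0$, partition $\T^d$ into congruent cubes $I$ whose diameter is at most $\rho$ and comparable to $\min(\rho,1)$. Their closed $\rho$-neighbourhoods $I^*$ have bounded overlap. For $t\in I$ and $u\in\T^d$ we have $I\subset B(t,\rho)$ and $B(t+u,\rho)\subset I^*+u$. Hence
$$
 \int\frac{\sigma(B(t+u,\rho))}{\sigma(B(t,\rho))}\,d\sigma(t)\le\sum_I\sigma(I^*+u)\le C_d\,\sigma(\T^d).
$$
Sum over the centres $u$ of the covering balls. By Markov's inequality, the asserted bound fails on a set of measure $O(n^{-2})$. The Borel--Cantelli lemma finishes the proof.
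\end{proof}

\section{Full action}\label{sec:full}

\subsection{Large values of the correlation function}

We consider the correlation function of the $n$-th block of (\ref{eq:series}), and the set where it is not negligible:
$$
 H^{(n)}(u)=\frac12\sum_{j_n<j\le j_{n+1}}\alpha_j^2\cos(k_j\cdot u),\qquad F_n=\{u:H^{(n)}(u)>n^{-2}\}.
$$
The set $F_n$ need not be close to $0$. We bound its size by the Hal\'asz--Montgomery method for large values (cf. \cite{Mon}).

\begin{lem}\label{lem:cover}
The set $F_n$ is covered by $O(n^4V^*_{j_{n+1}})$ balls of radius $r_n$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_L$ be a maximal $r_n$-separated subset of $F_n$. It suffices to bound $L$. Put $S(k)=\sum_pe^{ik\cdot u_p}$. We first check the large sieve inequality
\begin{equation}\label{eq:sieve}
 \sum_{j\le l}|S(k_j)|^2\ll lL\qquad(l\ge j_n).
\end{equation}
Let $R=|k_l|$, and let $\mathcal F$ be the product of $d$ Fej\'er kernels of order $\lceil2R\rceil$. Its Fourier coefficients are non-negative, and at least $2^{-d}$ for $|k|\le R$. So the left side of (\ref{eq:sieve}) is at most $2^d\sum_{p,p'}\mathcal F(u_p-u_{p'})$. We have $\mathcal F(x)\ll R^d\prod_{\nu=1}^d(1+R|x_\nu|)^{-2}$. Since $1/R\ll r_n$, a cube of side $1/R$ contains $O(1)$ of the points $u_p$. The double sum is therefore $O(R^dL)$, and $R^d\asymp l$. This proves (\ref{eq:sieve}).

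Put $a_j=\max_{j\le m\le j_{n+1}}\alpha_m^2$ for $j\le j_{n+1}$, and $a_j=0$ for larger $j$. We have $Ln^{-2}\le\sum_pH^{(n)}(u_p)$ and $H^{(n)}(0)=O(1)$. The Cauchy--Schwarz inequality, summation by parts and (\ref{eq:sieve}) give
$$
 L^2n^{-4}\ll\sum_{j_n<j\le j_{n+1}}a_j|S(k_j)|^2
 \ll L\sum_{j_n<l\le j_{n+1}}(a_l-a_{l+1})\,l\le2LV^*_{j_{n+1}}.
$$
The lemma follows.
\end{proof}

\subsection{A truncated $L^2$-estimate}

We truncate the second moment at the marked point, in the spirit of \cite{Ber}. Here the barrier is dictated by the local masses of $\sigma$.

\begin{prop}\label{prop:full}
Assume (\ref{eq:reg}). For $\sigma$-almost every $t$ with $J(f^\sigma(t))<\infty$, we have $\liminf Z_j<\infty$ $\PP_t$-almost surely.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:mass} and \ref{lem:cover} and by (\ref{eq:reg}), $\sigma$-almost every $t$ satisfies
$$
 \sigma(t+F_n)\le e^{O(n^\theta)}\sigma(B(t,r_n))
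$$
for large $n$. Fix such a point $t$ with $J(f^\sigma(t))<\infty$, and take $\theta<\gamma<\frac12$. Put $b_0=1$ and $b_n=e^{-n^\gamma}/\sigma(B(t,r_n))$. Then
\begin{equation}\label{eq:summable}
 \sum_{n\ge1}b_n\,\sigma(t+F_n)<\infty .
\end{equation}
Consider the event
$$
 E_A=\{Q_{j_{n+1}}(t)\le Ab_n\ \text{ for all }n\ge0\}.
$$
By Proposition \ref{prop:dich}(a), $\PP_t(E_A)\to1$ as $A\to\infty$.

Fix $N\ge1$ and $s\in\T^d$. Let $m$ be the largest $n\in[1,N-1]$ such that $s-t\in F_n$, with $m=0$ if there is none. Keep only the $m$-th condition in $E_A$. By independence, $\E Q_{j_{m+1}}(s)=1$, (\ref{eq:PP}) and (H3), we get
\begin{align*}
 \E_t\big[1_{E_A}Q_{j_N}(s)\big]
 &\le\E\big[1_{\{Q_{j_{m+1}}(t)\le Ab_m\}}Q_{j_N}(t)Q_{j_N}(s)\big]\\
 &\le Ab_m\prod_{j_{m+1}<j\le j_N}\E P_j(t)P_j(s)\\
 &\ll Ab_m\exp\Big(\sum_{m<n<N}H^{(n)}(s-t)\Big)\ll Ab_m .
\end{align*}
The last step holds because $H^{(n)}(s-t)\le n^{-2}$ for $m<n<N$. Integration in $s$ yields
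$$
 \E_t\big[1_{E_A}Z_{j_N}\big]\ll A\Big(\sigma(\T^d)+\sum_{n\ge1}b_n\,\sigma(t+F_n)\Big).
$$
By (\ref{eq:summable}), this is bounded in $N$. By Fatou's lemma, $\liminf Z_j<\infty$ $\PP_t$-a.s. on $E_A$. Now let $A\to\infty$.
\end{proof}

\section{Degeneracy}\label{sec:degen}

Condition (\ref{eq:reg}) is not needed in this section.

\subsection{A general lower bound}

\begin{lem}\label{lem:lower}
Let $U\subset\T^d$ be a Borel set with $\sigma(t+U)>0$. Suppose that $|e^{ik_l\cdot u}-1|\le\epsilon$ for all $u\in U$ and all $l\le j$ with $\alpha_l\ne0$. Then
$$
 Z_j\ge\sigma(t+U)\,Q_j(t)\,e^{-\xi},
$$
where $\xi\ge0$ and $\E_t\xi\ll\epsilon(1+V_j)$.
\end{lem}

\begin{proof}
By Jensen's inequality, we may take for $\xi$ the $\sigma$-average of $|\log Q_j(s)-\log Q_j(t)|$ over $s\in t+U$. Fix such an $s$, and put $\Delta_l=\log P_l(s)-\log P_l(t)$. Then $|\Delta_l|\le\epsilon|\alpha_lY_l|$ and $\E\Delta_l=0$. By (\ref{eq:PP}), $\E(P_l(t)-1)^2\ll\alpha_l^2$. Hence
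$$
 |\E_t\Delta_l|=|\E\Delta_l(P_l(t)-1)|\ll\epsilon\alpha_l^2,\qquad\E_t\Delta_l^2\ll\epsilon^2\alpha_l^2 .
$$
The $\Delta_l$ are independent under $\PP_t$, so $\E_t|\sum_{l\le j}\Delta_l|\ll\epsilon(V_j+\sqrt{V_j})$.
\end{proof}

\subsection{Points where the test fails}

\begin{prop}\label{prop:degen}
For $\sigma$-almost every $t$ with $J(f^\sigma(t))=\infty$, we have $\limsup Z_j=\infty$ $\PP_t$-almost surely.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:lower} with $j=j_n$ and $U=B(0,r_nn^{-3})$. Here $\epsilon\ll n^{-3}$, so the corresponding variables satisfy $\E_t\xi_n\ll n^{-2}$. Thus $\xi_n\to0$ $\PP_t$-a.s. The ball $B(0,r_n)$ is covered by $O(n^{3d})$ balls of radius $r_nn^{-3}$. By Lemma \ref{lem:mass}, for $\sigma$-almost every $t$ we have, $\PP_t$-a.s. for large $n$,
$$
 n^{-3d-2}\,\sigma(B(t,r_n))\,Q_{j_n}(t)\ll Z_{j_n}.
$$
By Proposition \ref{prop:dich}(b), the left side is unbounded.
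\end{proof}

\section{Image and kernel of the projection $\E Q$}\label{sec:image}

\subsection{Proofs of Theorems \ref{thm:main1} and \ref{thm:main2}}

Propositions \ref{prop:full} and \ref{prop:degen} are the two hypotheses of Proposition \ref{prop:bias} for the Borel set $G=\{t:J(f^\sigma(t))<\infty\}$. This proves Theorem \ref{thm:main2}.

For $Q_\alpha$, the sequence $|\alpha_j|$ is non-increasing, so (\ref{eq:reg}) holds. Comparison with an integral gives $V_j=2D\log|k_j|+O(1)$. We may therefore take $c=2D$, $j_n=\lceil e^{nd}\rceil$ and $r_n=e^{-n}$ in (\ref{eq:scales}). This proves Theorem \ref{thm:main1}.\qed

\subsection{Measures of critical dimension}\label{ss:critical}

\begin{cor}
We have $\mathcal S_D\subset{\rm Ker}\,\E Q_\alpha$ and ${\rm Im}\,\E Q_\alpha\subset\mathcal R_D$. The operator $Q_\alpha$ kills every measure if and only if $D\ge d$.
\end{cor}

\begin{proof}
If $J(f^\sigma(t))<\infty$, then $f_n^\sigma(t)\ge\sqrt n$ for large $n$. So $\sum e^{nD}\sigma(B(t,e^{-n}))<\infty$, and the potential $\int|s-t|^{-D}d\sigma(s)$ is finite. Splitting according to the integer part of this potential, we see that $\E Q_\alpha\sigma\in\mathcal R_D$. A measure in $\mathcal R_D$ gives no mass to sets of zero $D$-capacity. Both inclusions follow.

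If $D\ge d$, Lemma \ref{lem:mass} with $F_n=\T^d$ gives $f_n^\sigma(t)\le O(\log n)$ almost everywhere, so the test fails. If $D<d$, Lebesgue measure passes the test.
\end{proof}

Let $D<d$. To construct examples, we use Theorem \ref{thm:main2} for $Q_\alpha$ with $c=2D\log2$ and $r_n=2^{-n}$. Put $\delta=c^{-1/2}\min(D,d-D)\log2$. Call $f$ \emph{admissible} if $|f_{n+1}-f_n|\le\delta$ for large $n$. The increments of $cn/2+\sqrt cf_n$ then eventually lie in $[0,d\log2]$. So there is a set $S$ of positive integers such that
$$
 2^{d\,\#(S\cap[1,n])}\asymp e^{cn/2+\sqrt cf_n}.
$$
Let $\sigma_f$ be the law of $2\pi\sum_{l\in S}2^{-l}\varepsilon_l$, where the $\varepsilon_l$ are independent and uniform on $\{0,1\}^d$. Its mass is shared equally by $2^{d\,\#(S\cap[1,n])}$ dyadic cubes of generation $n$. Hence $f_n^{\sigma_f}(t)=f_n+O(1)$, uniformly on its support. Thus $\sigma_f$ is $Q_\alpha$-regular if $f$ is upper, and $Q_\alpha$-singular otherwise.

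For example, suppose that for large $n$
$$
 f_n=\sqrt{n\,(2\log\log n+b\log\log\log n)} .
$$
For every $b$, the measure $\sigma_f$ has dimension $D$ and finite $D$-energy. It is regular if $b>3$ and singular if $b\le3$. In particular, both inclusions in the corollary are strict when $D<d$.

\subsection{Comparison with capacities}

The following proposition implies Theorem \ref{thm:main3}(1).

\begin{prop}\label{prop:cap}
Let $D<d$, and let $\Phi$ be positive and non-increasing. Suppose that the support of every non-zero $Q_\alpha$-regular measure has positive $\Phi$-capacity. Then some probability measure of finite $\Phi$-energy is $Q_\alpha$-singular.
\end{prop}

\begin{proof}
Write $\Phi(2^{-n})=e^{cn/2+\sqrt c\,h_n}$. The support of $\sigma_f$ can be partitioned into $O(e^{cn/2+\sqrt cf_n})$ sets of diameter at most $2^{-n}$. By the Cauchy--Schwarz inequality, every probability measure on it has $\Phi$-energy at least a constant times $e^{\sqrt c(h_n-f_n)}$. Therefore
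\begin{equation}\label{eq:hf}
 \sup_n(h_n-f_n)<\infty\quad\text{for every admissible upper }f.
\end{equation}

Suppose that $h_n/\sqrt n$ is not bounded above. Choose $n_1<n_2<\cdots$ with $h_{n_p}\ge3p\sqrt{n_p}$, and define the admissible sequence
$$
 f_n=\inf_pf_n^{(p)},\qquad f_n^{(p)}=2p\sqrt{n_p}+\delta|n-n_p| .
$$
If $W(n)>f_n^{(p)}$ for some $n$, then one of the variables
$$
 \max_{v\le n_p}W(v),\qquad\sup_{v\ge0}\big(W(n_p+v)-W(n_p)-\delta v\big)
$$
exceeds $p\sqrt{n_p}$. This has probability at most $2e^{-p^2/2}+e^{-2\delta p}$, so it happens for only finitely many $p$. Each $f^{(p)}$ is upper, and hence $f$ is upper. But $h_{n_p}-f_{n_p}\ge p\sqrt{n_p}$, which contradicts (\ref{eq:hf}).

So $h_n\le A\sqrt n$ for some $A>0$. The sequence $f_n=(A+1)\sqrt n$ is admissible and not upper. The measure $\sigma_f$ is therefore singular, while its $\Phi$-energy is $\ll1+\sum_ne^{\sqrt c(h_{n+1}-f_n)}<\infty$.
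\end{proof}

\subsection{Gaussian chaos}

Let $\mathcal K=\sum\mathcal K_n$ be a sum of continuous, non-negative, positive definite kernels on $\T^d$. Kahane's gaussian chaos $Q^{\mathcal K}$ is defined by the weights $\exp(X_n(t)-\frac12\mathcal K_n(t,t))$, where the $X_n$ are independent centered gaussian fields with covariances $\mathcal K_n$ \cite{K85}.

\begin{thm}\label{thm:gauss}
If $\mathcal K(s,t)=2D\log\frac1{|s-t|}+O(1)$, then $\E Q^{\mathcal K}=\E Q_\alpha$. So the kernel and the image of $\E Q^{\mathcal K}$ are given by Theorem \ref{thm:main1}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main1}, we are free to choose the $Y_j$. Take $Y_j^2$ exponential with mean $1$. The $j$-th partial sum of (\ref{eq:series}) is then gaussian, with covariance $H_j(s-t)$, where
$$
 H_j(u)=\frac{\alpha^2}4\sum_{0<|k|\le|k_j|}\frac{e^{ik\cdot u}}{|k|^d}+O(1)=2D\log\min\Big(|k_j|,\frac1{|u|}\Big)+O(1).
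$$
To check the second equality, replace $e^{ik\cdot u}$ by $1$ when $|k|\le1/|u|$; this costs $O(1)$. Sum the remaining terms by parts in the direction of the largest coordinate of $u$. The line indexed by $k'\in\Z^{d-1}$ contributes $O(|u|^{-1}(|k'|+1/|u|)^{-d})$, and these bounds have sum $O(1)$.

Put $\mathcal K^{(n)}=\mathcal K_1+\dots+\mathcal K_n$, and let $C$ be a large constant. Each $\mathcal K^{(n)}$ is bounded and at most $\mathcal K$, so $\mathcal K^{(n)}\le H_j+C$ for some $j$. Conversely, $H_j<\mathcal K+C$ everywhere, so by compactness $H_j\le\mathcal K^{(n)}+C$ for some $n$.

Kahane's inequality \cite{K85} states that $\E\varphi(\int e^{X-\E X^2/2}d\sigma)$ does not decrease when the continuous covariance of the centered gaussian field $X$ increases pointwise, for $\varphi$ convex of polynomial growth. Apply it with $\varphi(x)=(x-A)_+$. Adding $C$ to a covariance multiplies the integral by an independent lognormal variable of mean $1$, which preserves uniform integrability. So the two total mass martingales are uniformly integrable for the same measures $\sigma$. We conclude by Lemma \ref{lem:same}.
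\end{proof}

\section{Arbitrary coefficients}\label{sec:arb}

\subsection{The exponent $\theta=\frac12$}

Let $\lambda$ be Lebesgue measure on $\T$.

\begin{prop}\label{prop:example}
On $\T$ there are coefficients satisfying (H3) and $\log V_j^*=O(V_j^{1/2})$ such that $J(f^\lambda(t))<\infty$ for every $t$, but $Q\lambda=0$ almost surely.
\end{prop}

\begin{proof}
We concentrate the variance in narrow bands of frequencies. Put
$$
 N_p=\lfloor e^{p^2}\rfloor,\qquad\chi_p=\sqrt2\,p\Big(\sqrt{2\log\log p}+\frac12\Big),\qquad v_p=2p^2-2\chi_p .
$$
Choose $p_0$ so that $v_p-v_{p-1}\asymp p$ is positive for $p\ge p_0$. For these $p$, let $N_p'=N_p+N_{p-1}$ and
$$
 \alpha_j^2=\frac{2(v_p-v_{p-1})}{N_{p-1}}\qquad(N_p<j\le N_p').
$$
All other coefficients vanish. Then (H3) holds and $V_{N_p'}=v_p+O(1)$. For $p$ large and $N_p<j\le N_{p+1}$, we have $V_j\asymp p^2$ and $V_j^*\ll\sum_{l\le p}lN_l/N_{l-1}\ll pe^{2p}$. So $\log V_j^*=O(V_j^{1/2})$.

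Take $c=1$, let $j_n$ be the least index with $V_{j_n}\ge n$, and put $r_n=1/j_n$. If $j_n$ lies in the $p$-th band, then $v_{p-1}-O(1)\le n\le v_p+O(1)$. For large $n$ it follows that
$$
 f_n^\lambda(t)=p^2-\frac n2+O(1)\ge\chi_p-O(1)\ge\sqrt n\Big(\sqrt{2\log\log n}+\frac14\Big).
$$
Hence $J(f^\lambda(t))<\infty$.

Now consider the sets
$$
 U_p=\{u:\ |u|\le p^{-4}/N_{p-1},\ \ |e^{iN_pu}-1|\le p^{-4}\}.
$$
Since $p^{-4}N_p/N_{p-1}\to\infty$, we have $\lambda(U_p)\asymp p^{-8}/N_{p-1}$. A frequency $j\le N_p'$ with $\alpha_j\neq0$ is either at most $2N_{p-1}$ or within $N_{p-1}$ of $N_p$. So $|e^{iju}-1|\le2p^{-4}$ on $U_p$. By Lemma \ref{lem:lower}, $Z_{N_p'}\ge\lambda(U_p)Q_{N_p'}(t)e^{-\xi_p}$ with $\E_t\xi_p\ll p^{-2}$. By Lemma \ref{lem:embed},
\begin{equation}\label{eq:band}
 \log\big(\lambda(U_p)Q_{N_p'}(t)\big)=W(v_p)-\chi_p+2p+O(\log p).
\end{equation}
By Proposition \ref{prop:test}, $W(n)>\sqrt{2n\log\log n}$ infinitely often. The oscillation of $W$ on $[v_p,v_{p+1}]$ is almost surely $o(p)$, because this interval has length $O(p)$. So, for infinitely many $p$,
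$$
 W(v_p)\ge\sqrt{2v_p\log\log p}-o(p)=\chi_p-\frac p{\sqrt2}-o(p).
$$
Thus (\ref{eq:band}) is not bounded above, and $\limsup Z_j=\infty$ $\PP_t$-a.s. for every $t$. Proposition \ref{prop:bias} with $G=\emptyset$ gives $Q\lambda=0$.
\end{proof}

Suppose that the variance of the $p$-th band is instead spread evenly over $(N_p,2N_p]$. Then $V_j^*\ll V_j$ for large $j$, and $f^\lambda$ changes by $O(1)$. By Theorem \ref{thm:main2}, $\lambda$ becomes regular. So at $\theta=\frac12$ the kernel depends on how the frequencies are arranged within an octave.

\subsection{Change of amplitudes}

We use Lindeberg's replacement method, in the way it is used for free energies of spin glasses (cf. \cite{CH}).

\begin{prop}\label{prop:univ}
Let $Q$ and $Q'$ be defined by the same coefficients $\alpha_j$ and by amplitudes $(Y_j)$ and $(Y_j')$, under (H1)--(H3). Then $\E Q=\E Q'$.
\end{prop}

\begin{proof}
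Let $\sigma\ne0$ and $\varphi(x)=x/(1+x)$. Put $Z_{m,N}=\int\prod_{m<j\le N}P_j\,d\sigma$ and $Z_{m,\infty}=\lim_NZ_{m,N}$. Define $Z'_{m,N}$ and $Z'_{m,\infty}$ similarly, with the two families of weights independent.

Replace the weights $P_j$ by $P_j'$ one at a time. Given all the weights except the $j$-th, the value of $\varphi$ on the integral has the form
$$
 \Psi(a,b,\kappa)=\varphi\Big(e^{-\kappa}\int e^{a\cos k_j\cdot t+b\sin k_j\cdot t}\,d\nu(t)\Big).
$$
Here $\nu$ is a non-zero measure, $(a,b)=\alpha_jY_j(\cos\omega_j,-\sin\omega_j)$ and $\kappa=\kappa_j(\alpha_j)$. The derivatives of $\Psi$ of order at most four are bounded by an absolute constant. Indeed, $y\mapsto\varphi(e^y)$ has bounded derivatives, and the derivatives of the logarithm of the integral are cumulants of functions bounded by $1$.

By (\ref{eq:kappa}), replacing $\kappa$ by $\alpha_j^2/4$ costs $O(\alpha_j^4)$. The vector $(a,b)$ is symmetric, has covariance $\frac12\alpha_j^2I$ and has fourth moments $O(\alpha_j^4)$. The same is true with $Y_j'$. By Taylor's formula, the $j$-th replacement changes the expectation by $O(\alpha_j^4)$. Letting $N\to\infty$, we get
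\begin{equation}\label{eq:lind}
 |\E\varphi(Z_{m,\infty})-\E\varphi(Z'_{m,\infty})|\ll\sum_{j>m}\alpha_j^4 .
\end{equation}

Suppose that $\sigma$ is $Q$-singular and $Q'$-regular. Since $\min_tQ_m(t)>0$, we have $Z_{m,\infty}=0$ for every $m$. By $L^1$-convergence, $Z'_{m,\infty}$ is the conditional expectation of $Z'_{0,\infty}$ given the coordinates $j>m$. By the reverse martingale theorem and the zero-one law, it tends to $\sigma(\T^d)>0$ as $m\to\infty$. This contradicts (\ref{eq:lind}). The roles of $Q$ and $Q'$ are symmetric, so Lemma \ref{lem:same} applies.
\end{proof}

\end{document}
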